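\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym,theorem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
{\theorembodyfont{\normalfont}\newtheorem{remarks}[theorem]{Remarks}}
\numberwithin{equation}{section}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\vep}{\varepsilon}
\newcommand{\LA}{\langle}
\newcommand{\RA}{\rangle}
\newcommand{\eh}{{\textstyle\frac12}}
\newcommand{\ev}{{\textstyle\frac14}}
\newcommand{\spn}{{\rm span}}
\newcommand{\Proof}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{The Image of a Scattered Beam\\ for Two Equal Planets in Space}
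\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Newtonian problem of a sun and two planets in $\bR^3$ at positive
energy. A beam consists of all solutions with given incoming velocities.
The conservation laws confine its outgoing velocities to a five-sphere.

We show that for small and nearly equal planetary masses the outgoing
velocities fill this sphere, except for a set whose measure tends to zero as the
masses tend to zero and their ratio tends to one. This holds for every beam,
and the solutions are free of collisions. The same is true for two electrons
scattered by a heavy, highly charged nucleus.

This answers an asymptotic form of Montgomery's question whether a scattered
beam has a dense image. The planets exchange energy in two close encounters on
opposite sides of the sun.
\end{abstract}

\section{Introduction}

A solution of the Newtonian $N$-body problem is {\em bi-hyperbolic} if the
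velocities of the bodies converge to pairwise different limits, both for
$t\to-\infty$ and for $t\to+\infty$. We collect these limits in vectors $a$ and
$b$. The solutions with given $a$ form a {\em beam}, and the vectors $b$ which
occur form its {\em image}. Energy and total momentum of $a$ and $b$ agree.
For $N=2$ almost every $b$ with this property occurs.

Duignan, Moeckel, Montgomery and Yu \cite{DMMY} call the description of the image
the main problem of hyperbolic scattering. Whether the image is dense is the last
of the four open questions in Montgomery's book \cite{Mon}; see also
Maderna and Venturelli \cite{MV2}.

In \cite{DMMY} the image of a generic beam was shown to have non-empty interior.
The solutions used there keep the bodies far apart, so that $b$ is close to $a$.
Maderna and Venturelli \cite{MV1} prescribe one of the two asymptotic velocities
together with a configuration. Both ends have been prescribed for fixed centres,
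see Boscaggin, Bottois and Dambrosio \cite{BBD}, and for the planar $N$-body
problem with strong forces, see Lie and Yu \cite{LY}. For Newtonian forces,
Moeckel \cite{Moe} studied the isosceles problem, and Chen and Yu \cite{CY} found
symmetric bi-hyperbolic solutions of restricted problems.

Here we treat the full spatial three-body problem with two light bodies of nearly
equal mass. We impose no symmetry and no smallness of $b-a$. The main result,
Thm.\ \ref{thm:main}, says that in this limit the image of every beam exhausts an
open set of full measure. So for an open set of masses the image covers as large
a fraction of the admissible outcomes as we please (Cor.\ \ref{cor:measure}).
This falls short of density for fixed masses, which we do not prove.

In Sect.\ \ref{sect:kepler} we describe the Kepler arcs from which the solutions
are built. In Sect.\ \ref{sect:massless} the planets are massless and interact
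only by elastic collisions. We minimize an action over motions with two
collisions on a line through the sun (Prop.\ \ref{prop:min}). The point is to keep
the minimum away from the triple collision. This is possible because in
$\bR^3$ there is an axis which makes equal angles with the two incoming
directions and also with the two outgoing ones. In Sects.\ \ref{sect:passage} and
\ref{sect:degree} a degree argument carries these motions over to positive masses.

Solutions close to chains of colliding Kepler arcs are Poincar\'e's solutions of
the second species (\cite{Po}, Chapter XXXII). Periodic ones were constructed
variationally by Bolotin and Negrini \cite{BN} for two small masses in the plane.
Arcs between opposite points of a line through the sun were used by Bolotin and
MacKay \cite{BM} in the spatial restricted problem. We borrow these two ideas, but
prove the approximation result that we need.

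\section{Scattering for Two Planets}\label{sect:setting}

The sun has mass $1$ and the planets have masses $m_1,m_2>0$. We put
\[
\vep=\kappa:=m_1+m_2,\qquad \alpha_i:=m_i/(m_1+m_2).
\]
With gravitational constant $1$, the positions $q_1,q_2\in\bR^3$ of the planets
relative to the sun satisfy
\begin{equation}\label{eq:motion}
\ddot q_i=-\frac{q_i}{|q_i|^3}-\vep\alpha_j\frac{q_i-q_j}{|q_i-q_j|^3}
-\kappa\sum_{l=1}^2\alpha_l\frac{q_l}{|q_l|^3}\qquad(\{i,j\}=\{1,2\}).
\end{equation}
We regard $\mu:=(\vep,\kappa,\alpha_1)\in[-1,1]^2\times[0,1]$ as a free parameter,
with $\alpha_2=1-\alpha_1$. For
\[
\mu_0:=(0,0,\eh)
\]
the system splits into two Kepler problems. Let
\[
\cA:=\{(a_1,a_2)\in\bR^3\times\bR^3\mid a_1\ne0,\ a_2\neq0,\ a_1\ne a_2\}.
\]
A solution is called {\em collision-free} if $(q_1,q_2)$ stays in $\cA$. This
convention also applies to $\mu_0$, although $q_1=q_2$ is then no singularity.
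Norms are Euclidean, and $\hat x:=x/|x|$.

\begin{definition}
For $a,b\in\cA$ we write $a\to b$ if (\ref{eq:motion}) has a collision-free solution
on $\bR$ with
\[
\lim_{t\to-\infty}(\dot q_1,\dot q_2)=a\quad\mbox{and}\quad
\lim_{t\to+\infty}(\dot q_1,\dot q_2)=b .
\]
The {\bf image} of the beam $a$ is $\cI_\mu(a):=\{\hat b\mid a\to b\}\subset S^5$.
\end{definition}

In the gravitational case conservation of energy says that the positive definite
form $\sum_i\alpha_i|a_i|^2-\frac{\vep}{1+\vep}|\sum_i\alpha_ia_i|^2$ has the same
value at $a$ and $b$. So $b$ is determined by $a$ and $\hat b$, and $S^5$
parametrizes the outcomes allowed by energy and momentum. We give $S^5$ its
rotation invariant probability measure.

\begin{theorem}\label{thm:main}
For every $a\in\cA$ there is an open set $\cG_a\subset S^5$ of measure one with the
following property. For every compact $C\subset\cG_a$ there is $\delta>0$ such that
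\[
C\subset\cI_\mu(\tilde a)\qquad\mbox{whenever}\quad
\vep\ne0,\quad|\mu-\mu_0|<\delta,\quad|\tilde a-a|<\delta .
\]
\end{theorem}

The proof is completed in Sect.\ \ref{sect:degree}.

\begin{corollary}\label{cor:measure}
Let $K\subset\cA$ be compact and $\eta>0$. There is $\delta>0$ such that for all
planetary masses with $m_1+m_2<\delta$ and $|m_1/m_2-1|<\delta$ the image of every
beam $a\in K$ contains a compact set of measure larger than $1-\eta$.
\end{corollary}
\Proof
For each $a\in K$ apply Thm.\ \ref{thm:main} to a compact subset of $\cG_a$ of measure
larger than $1-\eta$. Finitely many of the resulting neighbourhoods of the points $a$
cover $K$.\qed

\begin{remarks}
\begin{enumerate}
\item
Take $K=-K$ and $\eta=\eh$ in Cor.\ \ref{cor:measure}. For $a,b\in K$ of equal energy
the sets $\cI_\mu(a)$ and $-\cI_\mu(-b)$ intersect. By time reversal there is a $c$
with $a\to c\to b$. So for these masses {\em every} such pair is connected by two
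scatterings.
\item
For two electrons of mass $1$ and a nucleus of mass $M$ and charge $Z$, a rescaling
of time gives (\ref{eq:motion}) with $\mu=(-2/Z,\,2/M,\,\eh)$.
Thus Thm.\ \ref{thm:main} applies to helium-like ions with large $Z$ and $M$.
\end{enumerate}
\end{remarks}

Continuity of the asymptotic velocity goes back to Chazy \cite{Ch}. We need it with
parameters.

\begin{lemma}\label{lem:infinity}
Assume that the solution for $\mu_0$ with initial state $z_0\in\cA\times\bR^6$ is
collision-free for $t\ge0$, and that its velocity converges to a point of $\cA$. Then
the same holds for all $(\mu,z)$ near $(\mu_0,z_0)$, and the limit is a continuous
function of $(\mu,z)$. The analogous statement holds for $t\le0$.
\end{lemma}
\Proof
Let $y$ run through the three vectors $q_1$, $q_2$, $q_1-q_2$. Let $\beta\neq0$ be the
limit of $\dot y$ on the given solution, and let $m$ be the least of the three norms
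$|\beta|$. There is a constant $C=C(m)$ such that the three inequalities $|y|\ge mt/2$
imply $|\ddot y|\le C/t^2$. Choose $T>4C/m$ so that on the given solution
\[
\LA y(T),\hat\beta\RA>mT/2\quad\mbox{and}\quad\LA\dot y(T),\hat\beta\RA>3m/4 .
\]
For $(\mu,z)$ near $(\mu_0,z_0)$ the solution is collision-free on $[0,T]$ and meets the
same inequalities. As long as $\LA\dot y,\hat\beta\RA\ge m/2$ for all three vectors, we
have $|y|\geq mt/2$, and $\dot y$ has changed by at most $C/T<m/4$ since time $T$. So this
holds for all $t\ge T$. Hence the velocities converge, uniformly in $(\mu,z)$, and the
limit lies in $\cA$.\qed

\section{Two Families of Kepler Arcs}\label{sect:kepler}

In this section we recall classical facts about the equation $\ddot q=-q/|q|^3$ in
$\bR^3$. We write $q=ru$ with $r>0$ and $u\in S^2$.

For a state $(q,v)$ with $|v|^2>2/r$ put $k:=\sqrt{|v|^2-2/r}$, ${\bf L}:=q\times v$ and
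${\bf A}:=v\times{\bf L}-u$. These are constants of motion. If the forward orbit avoids
the origin, then $u\to e$ and $v\to ke$ for some unit vector $e\perp{\bf L}$. So
${\bf A}=k\,e\times{\bf L}-e$, and the asymptotic velocity $ke$ equals
\begin{equation}\label{eq:vinfty}
v_\infty(q,v):=k\,\frac{k\,{\bf L}\times{\bf A}-{\bf A}}{1+k^2|{\bf L}|^2}.
\end{equation}
This is a smooth function on the set of all states of positive energy. The asymptotic
velocity in the past is $-v_\infty(q,-v)$.

The first family comes from separating the Hamilton--Jacobi equation in parabolic
coordinates (\cite{LL}, \S48). For $k>0$ put
\[
g_k(s):=\sqrt{\frac{k^2}4+\frac1s}\ ,\qquad G_k(s):=\int_0^sg_k(s')\,ds' .
\]
Then $G_k(s)$ is a concave function of $k^2$, and
\begin{equation}\label{eq:G}
\max\big(\eh ks,\,2\sqrt s\big)\le G_k(s)\le\eh ks+2\sqrt s\qquad(s\geq0).
\end{equation}
For $p=ke$ with $k>0$ and $e\in S^2$ we define
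\begin{equation}\label{eq:S}
S_p(q):=\eh k\sigma-G_k(s),\quad\mbox{where}\quad
s:=|q|+\LA e,q\RA,\quad\sigma:=|q|-\LA e,q\RA .
\end{equation}
This function is continuous on $\bR^3$. It is smooth off its {\em singular half-line}
$\{s=0\}=(-\infty,0]\,p$.

\begin{lemma}\label{lem:ray}
Let $q$ lie off the singular half-line of $S_p$. The Kepler solution with initial state
$(q,-\nabla S_p(q))$ exists for $t\geq0$; we call it the {\bf ray} from $q$ to $p$.
\begin{enumerate}
\item
We have $|\nabla S_p(q)|^2=|p|^2+2/|q|$, and the asymptotic velocity of the ray is $p$.
\item
Let $p_1\ne p_2$. Assume that $q,p_1,p_2$ are linearly independent, or that $p_1,p_2$ span
a line which does not contain $q$. Then the rays from $q$ to $p_1$ and to $p_2$ do not meet
for $t>0$.
\end{enumerate}
\end{lemma}
\Proof
$\bullet$
The gradients $\nabla s=u+e$ and $\nabla\sigma=u-e$ are orthogonal, with squared norms $2s/r$
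and $2\sigma/r$. Since $s+\sigma=2r$, we get $|\nabla S_p|^2=k^2+2/r$. So the integral curves of
$-\nabla S_p$ satisfy $\ddot q=\eh\nabla|\nabla S_p|^2=-q/r^3$. Along them
\begin{equation}\label{eq:ssigma}
\dot s=2s\,g_k(s)/r,\qquad\dot\sigma=-k\sigma/r .
\end{equation}
Thus $s$ increases and $\sigma$ does not, so that $\dot s\ge ks/r$ is bounded below by a positive
constant. The curve stays away from the singular half-line and has bounded speed. So it exists
for all $t\ge0$, with $s\to\infty$ and $\sigma/s\to0$. Hence $u\to e$ and
$-\nabla S_p\to ke$.

\noindent$\bullet$
The angle $\theta$ between $q(t)$ and $p$ satisfies $\tan^2(\theta/2)=\sigma/s$. If
$q\notin\bR p$, it decreases strictly and remains positive. So for $t>0$ the ray lies in the
open sector $\{\lambda q+\lambda'p\mid\lambda,\lambda'>0\}$.

Under the assumptions of 2) the two sectors are disjoint, unless $\hat p_1=\hat p_2$. In that case
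both rays use the same functions $s$ and $\sigma$, and (\ref{eq:ssigma}) gives
\[
\frac{d\log\sigma}{ds}=-\big(s^2+4s/k^2\big)^{-1/2}.
\]
This is strictly monotone in $k$. As $|p_1|\ne|p_2|$, the rays do not meet again.\qed

The arcs of the second family make half a turn around the sun.

\begin{lemma}\label{lem:half}
Let $q=ru$ and $v=-\nu u+\tau$ with $\tau\perp u$, and put $L:=r|\tau|$. Assume that $\nu>0$ and
$0<L^2<2r$, and define $r'>0$ by
\begin{equation}\label{eq:rprime}
\frac1r+\frac1{r'}=\frac2{L^2}.
\end{equation}
The Kepler solution with initial state $(q,v)$ first returns to the line $\bR u$ at a time
$T(r,\nu,L)>0$ which depends smoothly on its arguments. Its state at that time is
\[
q'=-r'u,\qquad v'=-\nu u-\frac r{r'}\,\tau .
\]
If we fix this time and $q$, and vary $v$ in the plane $\Pi:=\spn(u,\tau)$, then the derivative of
the final position maps onto $\Pi$.
\end{lemma}
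\Proof
In polar coordinates $(\rho,\varphi)$ of $\Pi$ the function $1/\rho$ solves
$(1/\rho)''+1/\rho=1/L^2$, with value $1/r$ and derivative $\nu/L$ at $\varphi=0$. So
\[
\frac1{\rho(\varphi)}=\frac{1+\cos\varphi}{2r}+\frac{1-\cos\varphi}{2r'}+\frac\nu L\sin\varphi .
\]
This is positive on $[0,\pi]$. Evaluation at $\varphi=\pi$ gives $q'$ and $v'$, and
$T=L^{-1}\int_0^\pi\rho^2\,d\varphi$.

We have $\partial r'/\partial\nu=0$, $\partial r'/\partial L\neq0$ and $\partial T/\partial\nu<0$.
So the variations $\delta r'$ and $\delta T$ can be chosen independently. At fixed time the final
position varies by $-u\,\delta r'-v'\,\delta T$, and $u,v'$ span $\Pi$.\qed

\section{The Case of Massless Planets}\label{sect:massless}

We now let the planets move on Kepler orbits and collide elastically. Since their masses are
equal, a collision preserves the mean of their velocities and the norm of their relative velocity.

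Fix $a\in\cA$ and a point $q=ru$ off the singular half-lines of $S_{-a_1}$ and $S_{-a_2}$. We reverse
the rays from $q$ to $-a_i$. This gives two Kepler orbits with incoming velocities $a_i$, which reach
$q$ at the same time with velocities
\[
v_i^-:=\nabla S_{-a_i}(q).
\]
We put
\[
V:=\eh(v_1^-+v_2^-)=-\nu u+V_\perp\quad(V_\perp\perp u),\qquad w^-:=v_1^--v_2^- .
\]
Here $w^-\ne0$, because $a_1\ne a_2$. We define $L>0$ by
\begin{equation}\label{eq:L}
L^2:=r^2\big(|V_\perp|^2+\ev|w^-|^2\big).
\end{equation}
Assume that $\nu>0$ and $L^2<2r$. With $r'$ from (\ref{eq:rprime}) and $\omega\in S^2$ we set
\begin{equation}\label{eq:second}
\begin{gathered}
\lambda:=r/r',\qquad q':=-r'u,\qquad V':=-\nu u-\lambda V_\perp,\\
w^+:=\lambda|w^-|\,\omega,\qquad v_1^+:=V'+\eh w^+,\qquad v_2^+:=V'-\eh w^+ .
\end{gathered}
\end{equation}

\begin{definition}
We denote by $\cD_a\subset\bR^3\times S^2$ the open set of those $(q,\omega)$ for which these
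quantities are defined and both states $(q',v_i^+)$ have positive energy. Its points are called
{\bf chains}. The {\bf outcome} of a chain is
\[
B_a(q,\omega):=\big(v_\infty(q',v_1^+),\,v_\infty(q',v_2^+)\big).
\]
\end{definition}

The outcome is non-zero, and it is a smooth function of $(a,q,\omega)$.

If $V_\perp\ne0$, then a chain describes a motion with two elastic collisions. Namely, let
\begin{equation}\label{eq:w}
n:=u\times\hat V_\perp\quad\mbox{and}\quad w:=|w^-|\,n,
\end{equation}
and let the planets leave $q$ with the velocities $V\pm\eh w$. These have the same radial component
$-\nu$. Their tangential components $V_\perp\pm\eh w$ are linearly independent, and both have norm $L/r$.
So by Lemma \ref{lem:half} the planets move in two different planes through $\bR u$, and they meet
for the next time at $q'$, after time $T(r,\nu,L)$. There their mean velocity is $V'$ and their relative
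velocity is $-\lambda w$. The second collision turns the latter into $w^+$.

The next proposition shows that nearly all outcomes arise from chains. For $a,b\in\cA$ we denote the
directions from which the planets come, and in which they leave, by
\[
e_i:=-\hat a_i\quad\mbox{and}\quad e_i':=\hat b_i .
\]

\begin{prop}\label{prop:min}
Let $a,b\in\cA$ with $|a|=|b|$, and assume that
\begin{equation}\label{eq:H}
e_1-e_1'\notin\spn(e_1-e_2,\ e_1'-e_2').
\end{equation}
Then there is a chain $(q,\omega)\in\cD_a$ such that $q'$ lies off the singular half-lines of $S_{b_1}$
and $S_{b_2}$, and $v_i^+=-\nabla S_{b_i}(q')$. In particular $B_a(q,\omega)=b$.
\end{prop}
\Proof
Let $k:=|a|/\sqrt2=|b|/\sqrt2$. On $S^2\times[0,\infty)^2$ we minimize the continuous function
\[
f(u,r,r'):=\eh\sum_{i=1}^2S_{-a_i}(ru)\;+\;G_k(2r+2r')\;+\;\eh\sum_{i=1}^2S_{b_i}(-r'u).
\]
The middle term is Lambert's expression for the action of half a turn at energy $k^2/2$.

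\noindent$\bullet$
{\em The minimum exists.} By (\ref{eq:G}) we have $S_p(q)\ge-\LA p,q\RA-2\sqrt{2|q|}$ and
$G_k(2r+2r')\geq k(r+r')$. So
\[
f\ge\big(k-\eh|a_1+a_2|\big)r+\big(k-\eh|b_1+b_2|\big)r'-2\sqrt{2r}-2\sqrt{2r'} .
\]
Since $k^2-\ev|a_1+a_2|^2=\ev|a_1-a_2|^2>0$, and likewise for $b$, we get $f\to\infty$ as
$r+r'\to\infty$.

\noindent$\bullet$
{\em We have $f\geq0$ if $rr'=0$.} Indeed $S_p(q)\ge-G_{|p|}(2|q|)$, so that
\[
f(u,r,0)\ge G_k(2r)-\eh\big(G_{|a_1|}(2r)+G_{|a_2|}(2r)\big).
\]
This is non-negative by concavity, since $k^2=\eh(|a_1|^2+|a_2|^2)$. The case $r=0$ is the same.

\noindent$\bullet$
{\em The minimum is negative.} By (\ref{eq:H}) there is a unit vector $u$ which is orthogonal to
$e_1-e_2$ and to $e_1'-e_2'$, and satisfies $\LA u,e_1-e_1'\RA>0$. Then
\[
c:=\LA u,e_1\RA=\LA u,e_2\RA\quad>\quad c':=\LA u,e_1'\RA=\LA u,e_2'\RA .
\]
Take $r=t(1+c)$ and $r'=t(1-c')$ with $t>0$. The variable $s$ of (\ref{eq:S}) equals $t(1+c)^2$ in
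both incoming terms and $t(1-c')^2$ in both outgoing terms. With $\ell:=2+c-c'$ we get from
(\ref{eq:G})
\[
f(u,r,r')=2\sqrt t\,\big(\sqrt{2\ell}-\ell\big)+O(t).
\]
As $\ell>2$, this is negative for small $t$.

\noindent$\bullet$
From now on $(u,r,r')$ is a minimizer. By the last two steps $r,r'>0$. We put $q:=ru$ and $q':=-r'u$.

{\em All terms of $f$ are smooth there.} To see this, move $u$ with unit speed along a great circle.
Write each term of $f$ as a function $F(h)$ of the arc length $h$, and consider
$F(h)+F(-h)-2F(0)$. For a smooth term this is $O(h^2)$. If a term is evaluated on its singular
half-line, then its variable $s$ equals $r(1-\cos h)$ or $r'(1-\cos h)$, while $\sigma$ is smooth in
$h$. By (\ref{eq:G}) its second difference is then at most $-c_0|h|+O(h^2)$ with $c_0>0$. So one
singular term would make the second difference of $f$ negative for small $h\neq0$. This is impossible at a
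minimum.

\noindent$\bullet$
{\em The minimizer is a chain.} Let $V,w^-$ be the mean and the difference of the two vectors
$\nabla S_{-a_i}(q)$. Let $V',w^+$ be the mean and the difference of the two vectors
$-\nabla S_{b_i}(q')$. Put
\[
\nu:=2g_k(2r+2r')=\sqrt{k^2+\frac2{r+r'}}\ >0 .
\]
Differentiation of $f$ with respect to $r$, $r'$ and $u$ gives
\[
\LA V,u\RA=-\nu,\qquad\LA V',u\RA=-\nu,\qquad rV_\perp+r'V'_\perp=0,
\]
where $V'_\perp$ is the component of $V'$ orthogonal to $u$. So $V'=-\nu u-\lambda V_\perp$ with
$\lambda=r/r'$. By Lemma \ref{lem:ray}.1
\[
|V|^2+\ev|w^-|^2=k^2+\frac2r\ ,\qquad|V'|^2+\ev|w^+|^2=k^2+\frac2{r'}\ .
\]
Subtracting $\nu^2$ we obtain
\[
r^2\big(|V_\perp|^2+\ev|w^-|^2\big)=\frac{2rr'}{r+r'}=r'^2\big(|V'_\perp|^2+\ev|w^+|^2\big).
\]
The first equation says that $L$ from (\ref{eq:L}) satisfies $L^2<2r$ and (\ref{eq:rprime}). Since
$r|V_\perp|=r'|V_\perp'|$, the second one gives $|w^+|=\lambda|w^-|$. So (\ref{eq:second}) holds with
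$\omega:=w^+/|w^+|$. By Lemma \ref{lem:ray}.1 the states $(q',v_i^+)$ have positive energy, and
$B_a(q,\omega)=b$.\qed

\begin{remarks}
\begin{enumerate}
\item
Condition (\ref{eq:H}) holds whenever the four points $e_1,e_2,e_1',e_2'$ of $S^2$ do not lie on a circle.
It fails for generic planar data, so the argument needs the third dimension.
\item
Equality of the masses is used after (\ref{eq:w}). It allows us to give both planets the same radial
velocity and the same norm of angular momentum, whatever the values of $V$ and $|w^-|$ are.
\end{enumerate}
\end{remarks}

We next discard the chains which might not survive a perturbation.

\begin{definition}\label{def:regular}
A chain $(q,\omega)\in\cD_a$ is called {\bf regular} if
\begin{enumerate}
\item
$V_\perp\ne0$, the vector $w^-$ is not parallel to $n$, and the two incoming orbits do not meet before
they reach $q$;
\item
$0<|\LA\omega,n\RA|<1$;
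\item
the derivative of $\hat B_a:\cD_a\to S^5$ at $(q,\omega)$ is invertible;
\item
$B_a(q,\omega)\in\cA$, and the Kepler pair with initial states $(q',v_1^+)$, $(q',v_2^+)$ is
collision-free for $t>0$.
\end{enumerate}
\end{definition}

\begin{prop}\label{prop:regular}
For every $a\in\cA$, almost every point of $S^5$ is the value of $\hat B_a$ at a regular chain.
\end{prop}
\Proof
$\bullet$
We first show that 1) fails only for $q$ in a null set. Put $k_i:=|a_i|$, $c_i:=\LA u,e_i\RA$ and
$h_i:=g_{k_i}\big(r(1+c_i)\big)$. Then
\[
v_i^-=\eh k_i(u-e_i)-h_i(u+e_i),\qquad
V_\perp=-\eh\sum_{i=1}^2\big(\eh k_i+h_i\big)(e_i-c_iu).
\]
We discard the null set $\spn(a_1,a_2)$. For all other $q$ the incoming orbits do not meet earlier, by
Lemma \ref{lem:ray}.2. For these $q$ we also have $V_\perp\ne0$, unless $e_2=-e_1$ and
$\eh k_1+h_1=\eh k_2+h_2$. In that equation $c_2=-c_1$. So for fixed $r$ its left side decreases strictly
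in $c_1$, and its right side increases. Hence its solutions form a null set.

Now suppose that $w^-$ is parallel to $n$, that is, orthogonal to $V$ and $u$. From $w^-\perp V$ we get
$|v_1^-|=|v_2^-|$. So $k_1=k_2$, and therefore $e_1\ne e_2$. The radial component
\[
\LA v_i^-,u\RA=\eh k_i(1-c_i)-\sqrt{\ev k_i^2(1+c_i)^2+(1+c_i)/r}
\]
decreases strictly in $c_i$. So $w^-\perp u$ implies $c_1=c_2$, and $q$ lies in the plane
$(e_1-e_2)^\perp$.

\noindent$\bullet$
For each $q$ with $V_\perp\neq0$, condition 2) fails only for $\omega$ in a null set. So the chains which
violate 1) or 2) form a null set. The map $\hat B_a$ is a smooth map between five-dimensional manifolds,
so it sends this set to a null set. By Sard's theorem its critical values form a null set, too.

\noindent$\bullet$
We identify $S^5$ with the sphere $\{|b|=|a|\}$. Almost every $b$ lies in $\cA$ and satisfies (\ref{eq:H}).
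For $e_1\ne e_2$ this holds because the four directions almost surely do not lie in an affine plane. For
$e_1=e_2$ it holds because three different points of $S^2$ are never collinear.

So for almost every $b$ the chain of Prop.\ \ref{prop:min} exists and satisfies 1), 2) and 3). Its outgoing
orbits are the rays from $q'$ to $b_1$ and to $b_2$. By 2) the vectors $u,V',\omega$ are linearly independent,
hence so are $q',v_1^+,v_2^+$. Since $v_i^+\in\spn(q',b_i)$, the vectors $q',b_1,b_2$ are linearly independent
as well. Now Lemma \ref{lem:ray}.2 gives 4).\qed

\section{Passage Near a Collision}\label{sect:passage}

In this section we approximate an elastic collision by solutions of (\ref{eq:motion}). Uniform convergence
will suffice, so we need not estimate derivatives with respect to the data.

The {\em collision data} form the eleven-dimensional manifold $\cC$ of all
\[
\xi=(q,V,w_{\rm in},w_{\rm out})\in(\bR^3)^4
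\]
for which $q\ne0$, and $w_{\rm in},w_{\rm out}$ are linearly independent and of equal norm.

We let $\gamma_{\mu_0}(t,\xi)\in\bR^{12}$ be the state at time $t\neq0$ of two Kepler orbits which pass
through $q$ at time $0$. For $t<0$ we take the orbits with velocities $V\pm\eh w_{\rm in}$ at $q$, and for
$t>0$ those with velocities $V\pm\eh w_{\rm out}$. The upper sign belongs to the first planet.

For general $\mu$ we use the coordinates $Q:=\alpha_1q_1+\alpha_2q_2$ and $x:=q_1-q_2$. Then
(\ref{eq:motion}) becomes
\begin{equation}\label{eq:Qx}
\ddot Q=-(1+\kappa)\sum_{i=1}^2\alpha_i\frac{q_i}{|q_i|^3}\ ,\qquad
\ddot x=-\vep\frac x{|x|^3}-\Big(\frac{q_1}{|q_1|^3}-\frac{q_2}{|q_2|^3}\Big).
\end{equation}
Let $\vep\ne0$ and $\chi:={\rm sign}(\vep)$. The equation $X''=-\chi X/|X|^3$ has a hyperbolic solution $X$
with $X'(-\infty)=w_{\rm in}$, $X'(+\infty)=w_{\rm out}$ and pericentre at time $0$
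(\cite{LL}, \S\S15, 19). Its eccentricity is ${\sf e}:=2|w_{\rm in}|/|w_{\rm out}-w_{\rm in}|>1$, and
\[
X(0)=\chi\,\frac{{\sf e}-\chi}{|w_{\rm in}|^2}\,\frac{w_{\rm in}-w_{\rm out}}{|w_{\rm in}-w_{\rm out}|}\ ,\qquad
X'(0)=|w_{\rm in}|\sqrt{\frac{{\sf e}+\chi}{{\sf e}-\chi}}\;\frac{w_{\rm in}+w_{\rm out}}{|w_{\rm in}+w_{\rm out}|}\ .
\]
We let $\gamma_\mu(t,\xi)$ be the state at time $t$ of the solution of (\ref{eq:Qx}) with
\[
Q(0)=q,\quad\dot Q(0)=V,\quad x(0)=|\vep|\,X(0),\quad\dot x(0)=X'(0).
\]
These initial values depend continuously on $\xi$. In the sequel, limits $\mu\to\mu_0$ are taken with
$\vep\ne0$.

\begin{lemma}\label{lem:passage}
Let $K\subset\cC$ be compact and $0<t_0\le t_1$. Assume that $\gamma_{\mu_0}(\cdot,\xi)$ is collision-free on
$(0,t_1]$ for all $\xi\in K$. Then for $\mu$ near $\mu_0$ and $\xi\in K$ the solution $\gamma_\mu(\cdot,\xi)$ is
collision-free on $[0,t_1]$, and
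\[
\gamma_\mu\to\gamma_{\mu_0}\quad\mbox{uniformly on }[t_0,t_1]\times K\qquad(\mu\to\mu_0).
\]
The analogous statement holds for negative times.
\end{lemma}
\Proof
Let $m:=\min_K|w_{\rm out}|$. By continuous dependence on initial values and parameters away from collisions,
it suffices to treat small $t_1$. So we may assume that $\LA\dot x,\hat w_{\rm out}\RA\ge3m/4$ along
$\gamma_{\mu_0}$ on $(0,t_1]\times K$.

\noindent$\bullet$
Let $\eta>0$ be small. We choose $s_0>4/(m^2\eta)$ so large that on $K$, for both signs $\chi$,
\[
|X'(s_0)-w_{\rm out}|<\eta\quad\mbox{and}\quad\LA X(s_0),\hat w_{\rm out}\RA>ms_0/2 .
\]
While both planets are near $q$, the last bracket in (\ref{eq:Qx}) is $O(|x|)$, and $\ddot Q$ is bounded. So
$Y(s):=x(|\vep|s)/|\vep|$ satisfies
\[
Y''=-\chi\,Y/|Y|^3+O(\vep^2|Y|)
\]
and has the initial values of $X$. Hence $Y\to X$ in $C^1[0,s_0]$, uniformly on $K$.

Put $t_*:=|\vep|s_0$. For $\mu$ near $\mu_0$ there is then no collision on $[0,t_*]$. Moreover
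$(Q,\dot Q,x,\dot x)(t_*)$ is within distance $2\eta$ of $(q,V,0,w_{\rm out})$, and
$\LA x(t_*),\hat w_{\rm out}\RA>mt_*/2$.

\noindent$\bullet$
We follow the solution from $t_*$ on, as long as $t\le t_1$, the inequality
$\LA\dot x,\hat w_{\rm out}\RA\ge m/2$ holds, and the state remains in a fixed small neighbourhood of
$\gamma_{\mu_0}(t,\xi)$ in which both planets are away from the sun. During this time $|x(t)|\ge mt/2$. So
the integral of the singular term is bounded by
\[
\int_{t_*}^\infty\frac{4|\vep|}{m^2t^2}\,dt=\frac4{m^2s_0}<\eta .
\]
In that neighbourhood the other terms of (\ref{eq:Qx}) are uniformly Lipschitz, and they converge uniformly as
$\mu\to\mu_0$. So for $\mu$ near $\mu_0$ Gronwall's inequality gives
\[
|\gamma_\mu(t,\xi)-\gamma_{\mu_0}(t,\xi)|\le C\eta,
\]
where $C$ depends only on $K$ and $t_1$. For small $\eta$ this shows that neither of the last two conditions
can fail before time $t_1$. As $\eta$ was arbitrary and $t_*\to0$, the claim follows. Negative times are
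treated by time reversal.\qed

\section{The Case of Small Masses}\label{sect:degree}

We now join two passages to one scattering solution. Both sets of collision data are treated as unknowns, and
the two solutions are matched halfway between the encounters.

\begin{prop}\label{prop:persist}
Let $(q,\omega)\in\cD_a$ be a regular chain with outcome $b$. Then there are an open neighbourhood
$O\subset S^5$ of $\hat b$ and $\delta>0$ such that $O\subset\cI_\mu(\tilde a)$ whenever $\vep\ne0$,
$|\mu-\mu_0|<\delta$ and $|\tilde a-a|<\delta$.
\end{prop}
\Proof
$\bullet$
In the notation of Sect.\ \ref{sect:massless} the chain determines
\begin{equation}\label{eq:pstar}
\xi_*:=(q,V,w^-,w),\qquad\xi_*':=(q',V',-\lambda w,w^+),\qquad T_*:=T(r,\nu,L).
\end{equation}
By conditions 1) and 2) of Def.\ \ref{def:regular}, $\xi_*$ and $\xi_*'$ lie in $\cC$. Let $N$ be a small closed
coordinate ball around $p_*:=(\xi_*,\xi_*',T_*)$ in the $23$-dimensional manifold $\cC\times\cC\times\bR$.

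We denote by $a_\mu(\xi)$ the asymptotic velocity of $\gamma_\mu(\cdot,\xi)$ in the past, and by $b_\mu(\xi')$
that of $\gamma_\mu(\cdot,\xi')$ in the future. We consider
\begin{gather*}
F_\mu:N\to\bR^{12}\times\bR^6\times S^5,\\
F_\mu(\xi,\xi',T):=\Big(\gamma_\mu(T/2,\xi)-\gamma_\mu(-T/2,\xi'),\ a_\mu(\xi),\ \hat b_\mu(\xi')\Big).
\end{gather*}
Its target has dimension $23$, too.

The orbit $\gamma_{\mu_0}(\cdot,\xi_*)$ is collision-free on $(-\infty,0)$ and on $(0,T_*)$. The orbit
$\gamma_{\mu_0}(\cdot,\xi_*')$ is collision-free on $(-T_*,0)$ and on $(0,\infty)$. For $0<|t|\le\frac34T_*$ this
persists for nearby collision data, since the relative velocities at $t=0$ do not vanish. We apply Lemma
\ref{lem:passage} on these time intervals, and Lemma \ref{lem:infinity} to the two unbounded ends. For small $N$
and $\mu$ near $\mu_0$ this yields the following.
\begin{itemize}
\item[-]
$\gamma_\mu(\cdot,\xi)$ is collision-free on $(-\infty,T/2]$, and $\gamma_\mu(\cdot,\xi')$ on $[-T/2,\infty)$.
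The velocities $a_\mu(\xi)$ and $b_\mu(\xi')$ exist and lie in $\cA$.
\item[-]
$F_\mu$ is continuous, and $F_\mu\to F_{\mu_0}$ uniformly on $N$.
\end{itemize}

\noindent$\bullet$
By (\ref{eq:vinfty}) the map $F_{\mu_0}$ is smooth. We claim that $DF_{\mu_0}(p_*)$ is invertible.

We first show that the first component of $F_{\mu_0}$ is a submersion at $p_*$. Let $\Phi^t$ be the product of the
two Kepler flows; it is smooth across $q_1=q_2$. Let $z(\xi):=\gamma_{\mu_0}(0+,\xi)$ and
$z'(\xi'):=\gamma_{\mu_0}(0-,\xi')$. The first component is $\Phi^{T/2}(z)-\Phi^{-T/2}(z')$, and it vanishes at
$p_*$. So up to the invertible factor $D\Phi^{T/2}$ its derivative at $p_*$ is that of
\[
\Phi^T\big(z(\xi)\big)-z'(\xi').
\]
Both $z$ and $z'$ are submersions from $\cC$ to the subspace $\{q_1=q_2\}$ of $\bR^{12}$. By varying $\xi'$ we
therefore obtain this subspace. It remains to obtain all of $\bR^3$ as variations of $q_1(T_*)-q_2(T_*)$. For this
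we vary $\xi$, and so the initial velocities of the two half turns. By Lemma \ref{lem:half} the variations of
$q_i(T_*)$ contain the plane of the $i$th arc. The two planes are different, so together they span $\bR^3$.

Next, formula (\ref{eq:pstar}) defines a point $p(\tilde a,\tilde q,\tilde\omega)\in N$ for all
$(\tilde a,\tilde q,\tilde\omega)$ near $(a,q,\omega)$. It depends smoothly on its arguments, because
$V_\perp\ne0$. By construction
\[
F_{\mu_0}\big(p(\tilde a,\tilde q,\tilde\omega)\big)=\big(0,\ \tilde a,\ \hat B_{\tilde a}(\tilde q,\tilde\omega)\big).
\]
So by condition 3) of Def.\ \ref{def:regular} the image of $DF_{\mu_0}(p_*)$ contains
$\{0\}\times\bR^6\times T_{\hat b}S^5$. Together with the first step this shows that $DF_{\mu_0}(p_*)$ is onto,
hence invertible.

\noindent$\bullet$
We shrink $N$ so that $F_{\mu_0}$ maps it diffeomorphically onto a neighbourhood of $y_*:=(0,a,\hat b)$ inside
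one coordinate chart of the target. In this chart let $2d>0$ be the distance from $y_*$ to
$F_{\mu_0}(\partial N)$. For $\mu$ near $\mu_0$ we have $|F_\mu-F_{\mu_0}|<d$ on $N$. If $|y-y_*|<d$, then the
linear homotopy from $F_{\mu_0}$ to $F_\mu$ omits $y$ on $\partial N$. By homotopy invariance of the Brouwer degree
(\cite{De}, Chapter 1)
\[
\deg(F_\mu,{\rm int}\,N,y)=\deg(F_{\mu_0},{\rm int}\,N,y_*)=\pm1 .
\]
So $F_\mu$ takes every such value $y$.

In particular, for all $(\tilde a,\beta)\in\bR^6\times S^5$ in a fixed neighbourhood of $(a,\hat b)$ there is
$(\xi,\xi',T)\in N$ with $F_\mu(\xi,\xi',T)=(0,\tilde a,\beta)$. Then $\gamma_\mu(t,\xi)$ for $t\le T/2$ and
$\gamma_\mu(t-T,\xi')$ for $t\ge T/2$ form one collision-free solution of (\ref{eq:motion}) on $\bR$. Its incoming
velocity is $\tilde a$, and its outgoing velocity has direction $\beta$. Thus
$\beta\in\cI_\mu(\tilde a)$.\qed

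\noindent{\bf Proof of Thm.\ \ref{thm:main}.}
Let $\cG_a$ be the union of the sets $O$ of Prop.\ \ref{prop:persist}, taken over all regular chains in $\cD_a$.
It is open, and it has measure one by Prop.\ \ref{prop:regular}. A compact set $C\subset\cG_a$ is covered by
finitely many of the sets $O$. The least of the corresponding numbers $\delta$ has the required property.\qed

\end{document}
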